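\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\tX}{\widetilde{\mathcal X}}
\newcommand{\bP}{\mathrm P}
\newcommand{\bE}{\mathrm E}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bG}{\overline G}
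\newcommand{\bO}{\overline\Omega}
\newcommand{\conc}{\mathsf c}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Strong Large Deviation principles for arbitrary random walks]{Strong Large Deviation principles for arbitrary random walks in the Mukherjee--Varadhan topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $k$-th order empirical measure of a random walk satisfies a strong Large Deviation principle in the Mukherjee--Varadhan topology, for every $k\ge1$ and every step distribution on $\R^d$, or on any locally compact second countable group. No density, irreducibility or tail condition is needed. The rate function is a sum of relative entropies, subject to an order constraint, and we determine exactly when this constraint can be omitted. The result is deduced from a process-level principle. We also obtain the full principle for rescaled random walks, and for the occupation measure of every L\'evy process.
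\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $X=(X_n)_{n\ge0}$ be a random walk on $\R^d$ with transition kernel $\pi$. Its empirical measure of order $k\ge1$ is
\begin{equation}\label{eq:Lk}
L_n^{(k)}=\frac1n\sum_{i=0}^{n-1}\delta_{(X_i,\dots,X_{i+k-1})}.
\end{equation}
The theory of Donsker and Varadhan \cite{DV1,DV3} gives, under suitable irreducibility assumptions, a \emph{weak} Large Deviation principle (LDP) for such measures. The upper bound does not extend from compact to closed sets, because the walk escapes to infinity at no cost. Using the concentration-compactness ideas of Lions \cite{Lions}, Mukherjee and Varadhan \cite{MV} compactified the space of probability measures modulo translations, and proved a \emph{strong} LDP in that space for the Brownian occupation measure.

Motivated by the Swiss cheese problem \cite{BBH}, Erhard and Poisat \cite[Theorem 3.1]{EP} obtained a strong LDP for the pair empirical measure $L_n^{(2)}$ modulo diagonal shifts. They make three assumptions: the kernel has a density with respect to a reference measure; it is irreducible with respect to that measure; and there is a sequence $\rho_n=e^{o(n)}$ such that
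\begin{equation}\label{eq:tight}
\lim_{n\to\infty}\frac1n\log\bP\Big(\max_{i\le n}|X_i|\ge\rho_n\Big)=-\infty .
\end{equation}
The last condition fails for every step distribution with a polynomial tail. They also treat $k=1$, predict the result for $k\ge3$ \cite[Remark 3.3]{EP}, and prove the upper bound for rescaled walks \cite[Section 7]{EP}. Erhard, Franco and Santana \cite{EFS} then treated continuous-time walks on $\Z^d$ which are irreducible, symmetric and satisfy the analogue of \eqref{eq:tight}, and they expect symmetry to be unnecessary. Park \cite{Park} considered several independent Brownian motions. In another direction, the weak LDP has been established without irreducibility for Markov chains on countable spaces \cite{JW,Da1}, and for chains on $\R^d$ with suitably regular Lebesgue densities \cite{Da2}. In these works the rate function is infinite unless the communicating classes charged by the measure are totally ordered.

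In this paper we remove all three assumptions of \cite{EP}. We prove that $L_n^{(k)}$ satisfies a strong LDP modulo shifts for \emph{every} step distribution and \emph{every} $k$, on any locally compact second countable group (Theorem~\ref{thm:main}). The rate function is the one predicted in \cite{EP}, up to an order constraint of the same kind as in \cite{JW,Da1,Da2}. We also prove a process-level version (Theorem~\ref{thm:process}) and allow the step distribution to vary with $n$ (Theorem~\ref{thm:array}), which provides the matching lower bound for rescaled walks. Finally, we treat all L\'evy processes (Theorem~\ref{thm:levy}). This contains the Large Deviation principles of \cite{MV} and \cite{EFS}, and confirms the expectation of \cite{EFS}.

The upper bounds in \cite{MV,EP,EFS} use a union bound over the places where the walk may localize, and this is why \eqref{eq:tight} is needed. We proceed differently. We record, along with each position, the sequence of all future increments. At this level the entire cost is the specific relative entropy of the increments, and the positions contribute only deterministic constraints. Entropies of increment processes were used for Brownian motion by Mukherjee and Varadhan \cite{MV2} in their work on the polaron. The lower bound combines the classical change of measure \cite{DV4} with a concatenation of pieces of trajectories, as in \cite{Da1,Da2}. Here translation invariance replaces the existence of densities: a small error in the starting point of a piece is not amplified along that piece.

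The paper is organized as follows. Section~\ref{sec:top} introduces the topology and Section~\ref{sec:LDP} states the main results. Section~\ref{sec:ent} collects properties of the entropy. The process-level lower and upper bounds are proven in Sections~\ref{sec:lb} and~\ref{sec:ub}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:contr}. Sections~\ref{sec:resc} and~\ref{sec:levy} deal with rescaled walks and L\'evy processes.

\section{Topology on the space of marked measures modulo shifts}\label{sec:top}

Throughout, $G$ is a locally compact second countable Hausdorff group with identity $e$, and $\bG=G\cup\{\infty\}$ is its one-point compactification. The reader may keep $G=\R^d$ in mind. We write $\cM_1(E)$ and $\cM_{\le1}(E)$ for the probability and sub-probability measures on a space $E$, and $|\alpha|$ for the total mass of $\alpha$.

\subsection{Collections of orbits}
Let $M$ be a locally compact second countable Hausdorff space, whose elements we call marks. For a measure $\alpha$ on $G\times M$, let $\alpha^G$ be its first marginal, $g\alpha$ its image under $(x,z)\mapsto(gx,z)$, and $\tilde\alpha=\{g\alpha\colon g\in G\}$ its orbit. Let $\tX(M)$ be the set of empty, finite or countable collections $\xi=\{\tilde\alpha_i\}_{i\in I}$ of orbits of non-zero measures with $\sum_i|\alpha_i|\le1$. Collections are unordered and may contain repetitions. We identify $\tilde\alpha$ with $\{\tilde\alpha\}$, and the zero measure with the empty collection.

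For $m\ge2$, let $\cF_m$ be the space of continuous functions $f$ on $(G\times M)^m$ that are invariant under simultaneous left multiplication of the positions $x_1,\dots,x_m$, and whose restriction to $\{x_1=e\}$ vanishes at infinity. Set
\[
\Lambda(f,\alpha)=\int f\,\dd\alpha^{\otimes m},\qquad \Lambda(f,\xi)=\sum_{i\in I}\Lambda(f,\alpha_i).
\]
We give $\tX(M)$ the coarsest topology making all the maps $\Lambda(f,\cdot)$ continuous. Note that $|\Lambda(f,\xi)|\le\|f\|_\infty$. Hence it is enough to use the uniformly dense class of $f$ having \emph{finite range}, meaning that the restriction to $\{x_1=e\}$ has compact support. For such an $f$ there is a compact set $K$ such that $f=0$ unless $x_i^{-1}x_j\in K$ for all $i,j$. Each $\cF_m$ being separable, the topology is also generated by
\begin{equation}\label{eq:D}
\mathbf D(\xi,\xi')=\sum_{r\ge1}\frac{|\Lambda(f_r,\xi)-\Lambda(f_r,\xi')|}{2^r(1+\|f_r\|_\infty)},
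\end{equation}
where $(f_r)$ enumerates a countable dense subset of each $\cF_m$.

We identify $G^k$ with $G\times G^{k-1}$ through $(x_1,\dots,x_k)\mapsto(x_1,(x_1^{-1}x_2,\dots,x_{k-1}^{-1}x_k))$, and we set $\tX^{(k)}=\tX(G^{k-1})$. For $G=\R^d$, the spaces $\tX^{(1)}$ and $\tX^{(2)}$ are exactly those of \cite{MV} and \cite{EP}.

\begin{lemma}\label{lem:metric}
$\mathbf D$ is a metric on $\tX(M)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:metric}]
We must recover $\xi$ from the numbers $\Lambda(f,\xi)$. The set $\cM_{\le1}(G\times M)$ is compact and metrizable in the vague topology. On the locally compact space $E=(\cM_{\le1}(G\times M)\setminus\{0\})\times M$, consider the finite measure
\[
P_\xi=\sum_{i\in I}\int\delta_{(x^{-1}\alpha_i,\,z)}\,\alpha_i(\dd x,\dd z).
\]
Let $m\ge2$, $\phi_1\in C_c(M)$ and $\phi_2,\dots,\phi_m\in C_c(G\times M)$. The $P_\xi$-integral of the function $(\nu,z)\mapsto\phi_1(z)\prod_{j\ge2}\int\phi_j\,\dd\nu$ equals $\Lambda(f,\xi)$, where $f=\phi_1(z_1)\prod_{j\ge2}\phi_j(x_1^{-1}x_j,z_j)$. These functions span a subalgebra of $C_0(E)$ which separates points and vanishes nowhere. By the Stone--Weierstrass theorem, they determine $P_\xi$. Finally, an orbit $\tilde\alpha$ is $\sigma$-compact, hence Borel, and $P_\xi(\tilde\alpha\times M)/|\alpha|$ is its multiplicity in $\xi$.
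\end{proof}

\subsection{Widely separated and disintegrating sequences}
Let $\Omega=G^\N$ and $\bO=\bG{}^{\N}$. From now on the mark space is the compact space $\bO$, unless we say otherwise, and $Q_\alpha$ denotes the second marginal of a measure $\alpha$ on $G\times\bO$. For a compact set $K\subseteq G$, put
\[
\conc_K(\nu)=(\nu^G\otimes\nu^G)\{(x,y)\colon x^{-1}y\in K\}.
\]

\begin{lemma}\label{lem:sep}
Let $f\in\cF_m$. All measures below belong to $\cM_{\le1}(G\times\bO)$.
\begin{enumerate}
\item If $g_n\to\infty$, then $\Lambda(f,\alpha+g_n\alpha')\to\Lambda(f,\alpha)+\Lambda(f,\alpha')$.
\item If $\nu_n'\to\alpha$ weakly and $\conc_K(\nu_n'')\to0$ for every compact $K$, then $\Lambda(f,\nu_n'+\nu_n'')\to\Lambda(f,\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sep}]
We may assume that $f$ has finite range, with compact set $K$. Expand the tensor power. In (1), each mixed term tends to zero by dominated convergence. In (2), each term containing a factor $\nu_n''$ is bounded by $\|f\|_\infty\sup_x(\nu_n'')^G(xK)\le\|f\|_\infty\,\conc_{K^{-1}K}(\nu_n'')^{1/2}$.
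\end{proof}

\subsection{Compactification}
Our process-level space is
\[
\cZ=\Big\{(\xi,Q)\in\tX(\bO)\times\cM_1(\bO)\colon\ \sum_{i\in I}Q_{\alpha_i}\le Q\Big\},
\]
with the product topology, where $\cM_1(\bO)$ carries the weak topology. The difference $Q-\sum_iQ_{\alpha_i}$ records the marks of the mass that has disintegrated. For $\nu\in\cM_1(G\times\bO)$ we write $\langle\nu\rangle=(\tilde\nu,Q_\nu)\in\cZ$. The next lemma is the concentration-compactness argument of \cite{Lions,MV}, in the form that we need.

\begin{lemma}\label{lem:profile}
Every sequence $(\nu_n)$ in $\cM_{\le1}(G\times\bO)$ has a subsequence along which the following holds. There are at most countably many non-zero measures $\alpha_i$, and points $g_{n,i}\in G$, such that
\begin{enumerate}
\item $g_{n,i}^{-1}\nu_n\to\alpha_i$ vaguely, for every $i$;
\item $Q_{\nu_n}$ converges weakly to some $Q\ge\sum_iQ_{\alpha_i}$;
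\item $\Lambda(f,\nu_n)\to\sum_i\Lambda(f,\alpha_i)$ for all $m\ge2$ and $f\in\cF_m$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
{\bf Step 1.} We may assume that $Q_{\nu_n}\to Q$. Fix a compact neighborhood $K_0$ of $e$. Suppose that a subsequence and $g_{n,1},\dots,g_{n,j}$ have been chosen, for some $j\ge0$. Let $\kappa_j$ be the supremum of $\limsup_n\nu_n^G(h_nK_0)$ over all further subsequences and all $(h_n)$ such that $g_{n,i}^{-1}h_n\to\infty$ for every $i\le j$, with $\sup\emptyset=0$. If $\kappa_j=0$, we stop. Otherwise we choose a further subsequence and such a sequence $g_{n,j+1}=h_n$ with $\nu_n^G(h_nK_0)\ge\kappa_j/2$, for which $h_n^{-1}\nu_n$ has a vague limit $\alpha_{j+1}$. Then $|\alpha_{j+1}|\ge\kappa_j/2$. If we never stop, we take the diagonal subsequence. This gives (1).

Let $\chi\in C_c(G)$ with $0\le\chi\le1$. For fixed $j$ and large $n$, the functions $\chi(g_{n,i}^{-1}\,\cdot)$, $i\le j$, have disjoint supports. Multiplying them by a non-negative continuous function of the mark, integrating, and letting $n\to\infty$ and then $\chi\uparrow1$, we get (2). In particular $\sum_i|\alpha_i|\le1$, so $\kappa_j\to0$ if the procedure does not stop.

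{\bf Step 2.} Let $f$ have finite range, with compact set $K$ and $\|f\|_\infty\le1$. Cover $K$ by $N$ sets of the form $aK_0$. Given $j$ and $\eps>0$, there is a compact set $K'$ such that
\[
\limsup_{n\to\infty}\ \sup\Big\{\nu_n^G(xK)\colon x\notin\bigcup_{i\le j}g_{n,i}K'\Big\}\le N\kappa_j+\eps .
\]
Indeed, otherwise we could let $K'$ exhaust $G$ and obtain a sequence $h_n=x_na$ contradicting the definition of $\kappa_j$. Take $\chi$ as above and equal to one on $K'$. Split $\Lambda(f,\nu_n)$ using the weights $\chi(g_{n,i}^{-1}x_1)$. As $\chi(x_1)f$ has compact support, (1) yields
\[
\limsup_{n\to\infty}\Big|\Lambda(f,\nu_n)-\sum_{i\le j}\int\chi(x_1)f\,\dd\alpha_i^{\otimes m}\Big|\le N\kappa_j+\eps .
\]
Let $\chi\uparrow1$ and $\eps\to0$. Then let $j\to\infty$, or take for $j$ the last index. This proves (3).
\end{proof}

Given $\alpha$ on $G\times\bO$, let $\Pi_k\alpha$ be the image under $(x,\omega)\mapsto(x,x\omega_1,\dots,x\omega_1\cdots\omega_{k-1})$ of the restriction of $\alpha$ to $\{\omega_1,\dots,\omega_{k-1}\in G\}$. Applying $\Pi_k$ to each orbit of $\xi$, and discarding zero measures, defines a map $\Pi_k\colon\cZ\to\tX^{(k)}$.

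\begin{proposition}\label{pr:compact}
The space $\cZ$ is compact and metrizable, and $\Pi_k$ is continuous and onto. In particular $\tX^{(k)}$ is a compact metric space.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{pr:compact}]
Metrizability follows from Lemma~\ref{lem:metric}. Let $(\xi_n,Q_n)$ be a sequence in $\cZ$; we may assume that $Q_n$ converges. Put the $l$-th member of $\xi_n$ on the layer $G\times\{l\}$ of the group $G\times\Z$, and apply Lemma~\ref{lem:profile} in that group. If $f\in\cF_m$, then $f\mathbf 1_{\{l_1=\dots=l_m\}}$ is a test function for $G\times\Z$, and its value at a measure is the sum of $\Lambda(f,\cdot)$ over the layers. So a subsequence of $\xi_n$ converges to the collection of all non-zero layers of all the $\alpha_i$. By Lemma~\ref{lem:profile}(2), the limiting pair lies in $\cZ$.

A test function for the mark space $G^{k-1}$, extended by zero, is a test function for $\bO$. Hence $\Pi_k$ is continuous. It is onto because a mark in $G^{k-1}$ can be continued by $e,e,\dots$
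\end{proof}

\section{Large Deviation principles}\label{sec:LDP}

Let $\mu$ be \emph{any} Borel probability measure on $G$, and let $Y=(Y_i)_{i\ge1}$ be i.i.d.\ with law $\mu$. Set $X_0=e$ and $X_n=Y_1\cdots Y_n$, and let $\pi(x,\cdot)$ be the law of $xY_1$. Let $S$ be the smallest closed subsemigroup of $G$ containing $e$ and $\supp\mu$. We write
\[
x\preceq y\quad\text{if}\quad x^{-1}y\in S .
\]
This relation is closed, transitive and left-invariant. A subset of $G$ is a \emph{chain} if any two of its points satisfy $x\preceq y$ or $y\preceq x$. We call a collection $\xi=\{\tilde\alpha_i\}_{i\in I}$ \emph{accessible} if
\begin{enumerate}
\item $\supp\alpha_i^G$ is a chain for every $i\in I$, and
\item in case $S$ is compact, $\xi$ consists of a single orbit, of mass one.
\end{enumerate}
For $G=\R^d$, the semigroup $S$ is compact only when $\mu=\delta_0$.

For measures of equal mass, let $h(\alpha|\alpha')=\int\log\frac{\dd\alpha}{\dd\alpha'}\,\dd\alpha$ if $\alpha\ll\alpha'$, and $h(\alpha|\alpha')=+\infty$ otherwise. For $k\ge2$ and $\alpha\in\cM_{\le1}(G^k)$, let $\alpha_-$ and $\alpha_+$ be the projections onto the first and the last $k-1$ coordinates. Define
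\[
J^{(k)}(\alpha)=\begin{cases}h(\alpha\,|\,\alpha_-\otimes\pi)&\text{if }\alpha_-=\alpha_+,\\+\infty&\text{otherwise,}\end{cases}
\]
where $\pi$ acts on the last coordinate of $\alpha_-$. For $k=1$, define
\begin{equation}\label{eq:J1}
J^{(1)}(\alpha)=\inf\{J^{(2)}(\gamma)\colon\gamma_-=\alpha\}=\sup_{u\in C(\bG),\,u>0}\int\log\frac{u}{\pi u}\,\dd\alpha .
\end{equation}
The second equality is \cite[Theorem 2.1]{DV3} for the Feller kernel $\pi$ on $\bG$, with $\infty$ absorbing. It is used only in Section~\ref{sec:levy}. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\mu\in\cM_1(G)$ and every $k\ge1$, the sequence $(\tilde L_n^{(k)})$ satisfies a strong Large Deviation principle on the compact metric space $\tX^{(k)}$, with speed $n$ and rate function
\[
\tilde J^{(k)}(\xi)=\begin{cases}\sum_{i\in I}J^{(k)}(\alpha_i)&\text{if $\xi=\{\tilde\alpha_i\}_{i\in I}$ is accessible,}\\+\infty&\text{otherwise.}\end{cases}
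\]
\end{theorem}

\begin{corollary}\label{cor:sharp}
Assume that $S$ is not compact. Then $\tilde J^{(k)}(\xi)=\sum_iJ^{(k)}(\alpha_i)$ for all $\xi$ if and only if either $S\cup S^{-1}=G$, or $J^{(k)}$ is infinite at every non-zero measure. For $G=\R^d$, the first alternative means that $S$ is $\R^d$ or a closed half-space.
\end{corollary}

\begin{remark}
Irreducibility with respect to Lebesgue measure implies $S=\R^d$, and we recover the rate function of \cite{EP}. For an irreducible walk on $\Z^d\subset\R^d$, accessibility says that each $\alpha_i^G$ lives on one translate of $\Z^d$. In \cite{EP} this restriction is implicit in the choice of the reference measure. In general the constraint involves the order itself. If $\mu$ is uniform on $\{0,e_1,e_2\}\subset\Z^2$, then $J^{(1)}(\alpha)=|\alpha|\log3$ for all $\alpha$. The orbit of $\frac12(\delta_0+\delta_{e_1+e_2})$ has rate $\log3$, while that of $\frac12(\delta_{e_1}+\delta_{e_2})$ has infinite rate.
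\end{remark}

We now state the process-level result. Let $\theta$ be the left shift on $\bO$, and define on $G\times\Omega$
\[
T(x,\omega)=(x\omega_1,\theta\omega),\qquad R_n(x,\omega)=\frac1n\sum_{i=0}^{n-1}\delta_{T^i(x,\omega)} .
\]
The \emph{empirical process modulo shifts} is $\zeta_n=\langle R_n(e,Y)\rangle\in\cZ$. Note that $\Pi_k\zeta_n=\tilde L_n^{(k)}$. For $Q\in\cM_1(\bO)$, let $Q_m$ be the law of the first $m$ coordinates, and set
\[
H(Q)=\sup_{m\ge1}\frac1m\,h(Q_m|\mu^{\otimes m}).
\]
We extend $H$ to finite measures by $H(pQ)=pH(Q)$. A measure on $G\times\bO$ is \emph{stationary} if it is carried by $G\times\Omega$ and is $T$-invariant. We call $(\xi,Q)\in\cZ$ \emph{admissible} if $Q$ is $\theta$-invariant, every $\alpha_i$ is stationary and $\xi$ is accessible.

\begin{theorem}\label{thm:process}
For every $\mu\in\cM_1(G)$, the sequence $(\zeta_n)$ satisfies a strong Large Deviation principle on $\cZ$, with speed $n$ and rate function
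\[
\cI(\xi,Q)=\begin{cases}H(Q)&\text{if $(\xi,Q)$ is admissible,}\\+\infty&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{theorem}\label{thm:array}
Assume that $S=G$ and that $\mu_n\to\mu$ weakly. Then Theorems~\ref{thm:main} and~\ref{thm:process} remain true, with the same rate functions, when $\tilde L_n^{(k)}$ and $\zeta_n$ are built from the walk with step distribution $\mu_n$.
\end{theorem}

\begin{remark}
The assumption $S=G$ cannot simply be dropped from Theorem~\ref{thm:array}. Take $G=\R$, $\mu=\frac12(\delta_{-1}+\delta_1)$ and $\mu_n=\mu*\delta_{1/\sqrt n}$. Then $L_n^{(1)}$ is asymptotically uniform modulo one, whatever the trajectory. So the lower bound fails at the orbit of $\frac12(\delta_0+\delta_1)$.
\end{remark}

We prove the three theorems together. In Sections~\ref{sec:lb} to~\ref{sec:contr}, the steps have law $\mu_n$ under $\bP_n$, and we assume that
\begin{center}
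either\quad (A) $\mu_n=\mu$ for all $n$,\quad or\quad (B) $\mu_n\to\mu$ weakly and $S=G$.
\end{center}
For $\zeta\in\cZ$, define
\[
\underline s(\zeta)=\inf_{U}\liminf_{n\to\infty}\frac1n\log\bP_n(\zeta_n\in U),\qquad
\overline s(\zeta)=\inf_{U}\limsup_{n\to\infty}\frac1n\log\bP_n(\zeta_n\in U),
\]
where $U$ ranges over the open neighborhoods of $\zeta$. Propositions~\ref{pr:lb} and~\ref{pr:ub} below show that $\underline s=\overline s=-\cI$. By \cite[Theorem 4.1.11]{DZ}, this implies that $\cI$ is lower semi-continuous and that the weak LDP holds. Since $\cZ$ is compact, the strong LDP for $(\zeta_n)$ follows.

\section{Properties of the rate function}\label{sec:ent}

We use repeatedly the variational formula
\begin{equation}\label{eq:var}
h(P'|P)=\sup_\phi\Big\{\int\phi\,\dd P'-\log\int e^\phi\,\dd P\Big\}
\end{equation}
for probability measures. The supremum may be taken over bounded measurable functions or, on a locally compact second countable space, over continuous functions with compact support. In particular $H$ is convex and lower semi-continuous on $\cM_1(\bO)$. Note also that $H(Q)<\infty$ implies $Q(\Omega)=1$. The first lemma is classical.

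\begin{lemma}\label{lem:affine}
If $Q=\int Q^t\,\mathsf m(\dd t)$ is a mixture of $\theta$-invariant probability measures, then $H(Q)=\int H(Q^t)\,\mathsf m(\dd t)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:affine}]
For invariant $Q$, the sequence $h(Q_m|\mu^{\otimes m})$ is superadditive, so the supremum defining $H$ is a limit. The relative entropy of a finite mixture differs from the average of the relative entropies by at most the entropy of the weights. This proves the claim for finite mixtures. In general, ``$\le$'' follows from \eqref{eq:var}. For ``$\ge$'', take finite partitions of $\cM_1(\bO)$ with mesh tending to zero, and let $Q^{t,j}$ be the conditional mean of $Q^t$ given its cell in the $j$-th partition. Then $H(Q)=\int H(Q^{t,j})\,\mathsf m(\dd t)$, and $Q^{t,j}\to Q^t$ almost surely. We conclude by lower semi-continuity and Fatou's lemma.
\end{proof}

Fix a \emph{right-invariant} metric $\rho$ generating the topology of $G$, which exists by the Birkhoff--Kakutani theorem. The next lemma says that no entropy is lost by forgetting the position of a stationary process. For Brownian motion, compare \cite[Section 4.1]{MV2}.

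\begin{lemma}\label{lem:ent}
\begin{enumerate}
\item If $\alpha$ is stationary and $k\ge1$, then $H(Q_\alpha)\ge J^{(k)}(\Pi_k\alpha)$.
\item If $k\ge2$ and $J^{(k)}(\gamma)<\infty$, there is a stationary $\alpha$ with $\Pi_k\alpha=\gamma$ and $H(Q_\alpha)\le J^{(k)}(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ent}]
By homogeneity we may consider probability measures only.

(1) By the definition of $J^{(1)}$ we may assume that $k\ge2$. Let $\gamma=\Pi_k\alpha$, so that $\gamma_-=\gamma_+$. For $\phi\in C_c(G^k)$, set
\[
\psi(x_1,\dots,x_{k-1})=\log\int e^{\phi(x_1,\dots,x_{k-1},y)}\pi(x_{k-1},\dd y),\qquad F=\phi-\psi .
\]
Fix $\eps>0$. There is $\delta>0$ such that multiplying all arguments on the left by any $g$ with $\rho(g,e)<\delta$ changes $\phi$ by at most $\eps$. It then changes $\psi$ by at most $\eps$, and $F$ by at most $2\eps$. For $x\in G$, write $x_i=x\omega_1\cdots\omega_i$ and
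\[
\Phi_x(\omega)=\sum_{i=0}^{m-1}F(x_i,\dots,x_{i+k-1}).
\]
This depends on the first $m+k-2$ coordinates of $\omega$. Integrating them out from the last one shows that $\int e^{\Phi_x}\dd\mu^{\otimes\N}=1$.

Let $C\subseteq G$ be compact, and let $D$ be a finite $\delta$-net of $C$. Put $\Phi=\max_{u\in D}\Phi_u$, so that $\int e^\Phi\dd\mu^{\otimes\N}\le|D|$. If $\rho(u,x)<\delta$, then $\rho(ux^{-1},e)<\delta$. Hence $\Phi\ge\Phi_x-2m\eps$ for $x\in C$. For all other $x$ we have $\Phi\ge\Phi_x-2m\|F\|_\infty$. By \eqref{eq:var} and stationarity,
\[
(m+k-2)H(Q_\alpha)\ge\int\Phi\,\dd Q_\alpha-\log|D|\ge m\Big(\int F\,\dd\gamma-2\eps-2\|F\|_\infty\alpha^G(C^c)\Big)-\log|D| .
\]
Divide by $m$ and let $m\to\infty$, then $C\uparrow G$ and $\eps\to0$. By Jensen's inequality,
\[
H(Q_\alpha)\ge\int F\,\dd\gamma\ge\int\phi\,\dd\gamma-\log\int e^\phi\,\dd(\gamma_-\otimes\pi).
\]
Taking the supremum over $\phi$ gives (1).

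(2) Let $(x_i)_{i\ge0}$ be the stationary Markov chain of order $k-1$ whose $k$-dimensional marginal is $\gamma$. Let $\alpha$ be the joint law of $x_0$ and of the increments $(x_{i-1}^{-1}x_i)_{i\ge1}$. By the chain rule, the law of $(x_0,\dots,x_{m+k-2})$ has relative entropy $mJ^{(k)}(\gamma)$ with respect to $\gamma_-$ followed by $m$ steps of $\pi$. Projecting both laws onto the last $m$ increments gives $h((Q_\alpha)_m|\mu^{\otimes m})\le mJ^{(k)}(\gamma)$.
\end{proof}

\section{Lower bound}\label{sec:lb}

\begin{proposition}\label{pr:lb}
For every $\zeta\in\cZ$, we have $\underline s(\zeta)\ge-\cI(\zeta)$.
\end{proposition}

We first set up some notation. Choose a metric $\bar\rho\le1$ on $\bG$. Equip $\bO$ with the metric $\sum_j2^{-j}\bar\rho(\omega_j,\omega_j')$, and $G\times\bO$ with the sum of $\rho$ and this metric. On both spaces, let $\|\nu\|$ be the supremum of $|\int f\,\dd\nu|$ over $1$-Lipschitz functions $f$ bounded by one. This norm metrizes the weak convergence of finite positive measures.

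For a \emph{word} $w\in G^m$, write $[w]=w_1\cdots w_m$ and $R(x,w)=R_m(x,(w,e,e,\dots))$. By right-invariance of $\rho$, whenever $\omega$ begins with $w$,
\begin{equation}\label{eq:stable}
\rho(x'[w],x[w])=\rho(x',x),\qquad\|R_m(x',\omega)-R(x,w)\|\le\rho(x',x)+\frac1m .
\end{equation}
Likewise $\|R(x',w)-R(x,w)\|\le\rho(x',x)$. So when words are concatenated, errors in position merely add up.

If $x\preceq y$ and $\delta>0$, there is $l\ge0$ such that the open set $\{w\in G^l\colon\rho(x[w],y)<\delta\}$ meets the support of $\mu^{\otimes l}$. We call such a set a \emph{$\delta$-connector} from $x$ to $y$. Being open, it has $\mu_n^{\otimes l}$-measure bounded away from zero for large $n$. Finally, we recall the entropy inequality: for probability measures $P,P'$ and any event $O$ with $P'(O)>0$,
\begin{equation}\label{eq:entineq}
\log P(O)\ge-\frac{h(P'|P)+\log2}{P'(O)} .
\end{equation}

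The proof of Proposition~\ref{pr:lb} rests on three lemmas. The first produces localized pieces of trajectory. The other two produce pieces that disintegrate.

\begin{lemma}[Loops]\label{lem:loop}
Let $\alpha$ be an ergodic stationary probability measure with $H(Q_\alpha)<\infty$. Let $a\in\supp\alpha^G$ and $\eps>0$, and set
\[
\cL_N(\eps)=\{w\in G^N\colon\|R(a,w)-\alpha\|<\eps,\ \rho(a[w],a)<\eps\}.
\]
There is a constant $c$ such that, whenever $n$ and $N$ are large enough,
\[
\max_{N\le N'\le N+c}\mu_n^{\otimes N'}(\cL_{N'}(\eps))\ge e^{-N(H(Q_\alpha)+\eps)} .
\]
\end{lemma}

\begin{lemma}[Escape]\label{lem:escape}
Let $\sigma_n\to\sigma$ weakly in $\cM_1(G)$, and assume that $\supp\sigma$ lies in no compact subsemigroup. Then $\frac1B\sum_{b=0}^{B-1}\sigma_n^{*b}\to0$ vaguely as $n,B\to\infty$.
\end{lemma}

\begin{lemma}[Disintegration]\label{lem:dust}
Assume that $S$ is not compact, and let $\beta$ be a $\theta$-invariant probability measure with $H(\beta)<\infty$. Let $K\subseteq G$ be compact and $\eps>0$, and set
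\[
\cD_N=\{w\in G^N\colon\|Q_{R(e,w)}-\beta\|<\eps,\ \conc_K(R(e,w))<\eps\}.
\]
Then $\mu_n^{\otimes N}(\cD_N)\ge e^{-N(H(\beta)+\eps)}$ whenever $n$ and $N$ are large enough.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:loop}]
Write $H=H(Q_\alpha)$ and $A=\supp\alpha^G$.

{\bf Step 1.} We claim that $u\preceq v$ for all $u,v\in A$. Since $H<\infty$, all the $\omega_i$ lie in $\supp\mu$, $\alpha$-almost surely. So the path $x_i=x\omega_1\cdots\omega_i$ satisfies $x_i\preceq x_j$ for $i\le j$. By the ergodic theorem, it almost surely visits every open set meeting $A$ infinitely often. As $\preceq$ is closed, the claim follows.

{\bf Step 2.} We prove the lemma with $\mu$ in place of $\mu_n$, which settles case (A). Let $\delta=\eps/5$, and choose $\eta\in(0,1/3)$ with $H/(1-3\eta)<H+\eps$. Take a compact set $C\subseteq A$ with $\alpha^G(C)>1-\eta$, and a finite $\delta$-net $D\subseteq C$. Let $N$ be large and $w=(\omega_1,\dots,\omega_N)$. By stationarity and the ergodic theorem, with $\alpha$-probability at least $1-3\eta$,
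\[
x\in C,\qquad x[w]\in C,\qquad\|R(x,w)-\alpha\|<\delta .
\]
In that case $w$ belongs, for some $u,v\in D$, to
\[
O_{u,v}=\{w\in G^N\colon\|R(u,w)-\alpha\|<2\delta,\ \rho(u[w],v)<2\delta\}.
\]
Apply \eqref{eq:entineq} to the union of these sets, with $P'=(Q_\alpha)_N$ and $P=\mu^{\otimes N}$. We find $u,v\in D$ such that
\[
\mu^{\otimes N}(O_{u,v})\ge|D|^{-2}\exp\Big(-\frac{NH+\log2}{1-3\eta}\Big).
\]
By Step 1, we may precede the words of $O_{u,v}$ by a $\delta$-connector from $a$ to $u$, and follow them by a $\delta$-connector from $v$ to $a$. Only finitely many connectors are involved, and they do not depend on $N$. Their lengths are thus bounded above, and their probabilities below. By \eqref{eq:stable}, each resulting word $w'$ satisfies $\rho(a[w'],a)<4\delta$ and $\|R(a,w')-\alpha\|\le3\delta+O(1/N)$. This proves the claim.

{\bf Step 3.} We turn to case (B). Put $\delta=\eps/4$. Decreasing $\eps$, we may assume that the ball of radius $2\delta$ around $a$ is relatively compact. Take a finite $\delta/2$-net $D$ of this ball. Since $S=G$, there is a $\delta/2$-connector from each point of $D$ to $a$. These connectors have length at most $c_1$ and, for large $n$, probability at least $q>0$.

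By Step 2, there is $c_0$ such that for each large $m$, some $m'\in[m,m+c_0]$ satisfies $\mu^{\otimes m'}(\cL_{m'}(\delta))\ge e^{-m(H+\delta)}$. Fix such an $m$, with $q/2\ge e^{-m\delta}$. The set $\cL_{m'}(\delta)$ is open, so its $\mu_n^{\otimes m'}$-measure is at least $\frac12e^{-m(H+\delta)}$ for large $n$.

Start the walk at $a$ and let it perform successive \emph{rounds}. A round starts within distance $\delta$ of $a$. It consists of a word of $\cL_{m'}(\delta)$, which leads within distance $2\delta$ of $a$, followed by a word of the connector attached to a nearest point of $D$. It therefore ends within distance $\delta$ of $a$. Given the past, a round is completed with probability at least $e^{-m(H+2\delta)}$. By \eqref{eq:stable}, the empirical process over a round is within $2\delta+O(1/m)$ of $\alpha$, whatever the later steps are. We take $m$ so large that this is at most $3\delta$.

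Stop after the first round that ends at a time $N'\ge N$. At most $\lceil N/m\rceil$ rounds are needed, and $N'\le N+c$ with $c=m+c_0+c_1$. By convexity of the norm, the word obtained lies in $\cL_{N'}(\eps)$. Therefore
\[
\sum_{N'=N}^{N+c}\mu_n^{\otimes N'}(\cL_{N'}(\eps))\ge e^{-m\lceil N/m\rceil(H+2\delta)},
\]
which gives the result for large $N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
This is the usual maximum principle argument. Let $\nu_{n,B}$ denote the average in the statement, and let $\nu$ be a vague limit point as $n,B\to\infty$. Take $f\in C_c(G)$ with $f\ge0$, and set
\[
u(y)=\int f(yx)\,\nu(\dd x),\qquad u_{n,B}(y)=\int f(yx)\,\nu_{n,B}(\dd x).
\]
Then $u\in C_0(G)$. The functions $u_{n,B}$ are uniformly bounded and equicontinuous, so they converge to $u$ locally uniformly along the subsequence. Moreover,
\[
\Big|u_{n,B}(y)-\int u_{n,B}(ys)\,\sigma_n(\dd s)\Big|\le\frac{2\|f\|_\infty}B .
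\]
Since $(\sigma_n)$ is tight, we get $u(y)=\int u(ys)\,\sigma(\dd s)$ for all $y$. If $u\ne0$, its maximizers form a non-empty compact set which is stable under right multiplication by $\supp\sigma$. Then $\supp\sigma$ generates a relatively compact semigroup, a contradiction. Hence $\int f\,\dd\nu=u(e)=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dust}]
{\bf Step 1.} We change the measure. Fix $m>4/\eps$. There is a continuous function $\varphi$ on $G^m$, bounded away from $0$ and $\infty$, such that $\gamma=\varphi\mu^{\otimes m}$ is a probability measure and
\[
\|\gamma-\beta_m\|_{\rm TV}\le\eps/4,\qquad h(\gamma|\mu^{\otimes m})<mH(\beta)+\eps/2 .
\]
To get it, truncate the density of $\beta_m$ from above and below, approximate it in $L^1(\mu^{\otimes m})$ by continuous functions with the same bounds, and normalize. Let $\gamma_n$ be the probability measure proportional to $\varphi\mu_n^{\otimes m}$. Then $\gamma_n\to\gamma$ weakly, and $h(\gamma_n|\mu_n^{\otimes m})\to h(\gamma|\mu^{\otimes m})$.

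Let $\hat\bP_n$ be the law under which the successive blocks of $m$ increments are i.i.d.\ with law $\gamma_n$, and let $w=(Y_1,\dots,Y_N)$. For large $n$, the law of $w$ has relative entropy at most $\lceil N/m\rceil(mH(\beta)+\eps/2)$ with respect to $\mu_n^{\otimes N}$. By \eqref{eq:entineq}, it suffices to show that $\hat\bP_n(w\in\cD_N)\to1$ as $n,N\to\infty$.

{\bf Step 2.} We check the first condition in $\cD_N$. For a word $v$, write $Q(v)=Q_{R(e,v)}$. By \eqref{eq:stable}, $Q(w)$ is within $1/m+O(1/N)$ of the average of $Q(v)$ over the complete blocks $v$ of $w$. This average converges in probability to $\int Q(v)\,\gamma(\dd v)$, by Chebyshev's inequality for each continuous test function. The limit is within $\eps/4$ of $\int Q(v)\,\beta_m(\dd v)$. The latter is within $1/m$ of $\beta$, by \eqref{eq:stable} and invariance. The total error is less than $\eps$.

{\bf Step 3.} We check the second condition. Let $\sigma_n$ and $\sigma$ be the laws of $[v]$ under $\gamma_n$ and $\gamma$. Since $\varphi>0$, the support of $\sigma$ contains all products of $m$ elements of $\supp\mu$. Suppose that these products lay in a compact semigroup $S'$. Then $\supp\mu\subseteq S's^{1-m}$ for any $s\in\supp\mu$, so $\supp\mu$ would be compact. So would be $S\subseteq\bigcup_{r<m}(S'\cup\{e\})(\supp\mu)^r$, which is excluded. Thus Lemma~\ref{lem:escape} applies.

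Let $i<j$ with $b=\lfloor j/m\rfloor-\lfloor i/m\rfloor-1\ge0$. Then $X_i^{-1}X_j=VWV'$, where $W$ has law $\sigma_n^{*b}$, and each of $V,V'$ is a product of increments from a single block. The laws of $V$ and $V'$ form a tight family. So for each $\eta>0$ there is a compact set $K'$, independent of $n,i,j$, such that
\[
\hat\bP_n(X_i^{-1}X_j\in K\cup K^{-1})\le\eta+\sigma_n^{*b}(K').
\]
Averaging over $i,j<N$ and using Lemma~\ref{lem:escape}, we see that the mean of $\conc_K(R(e,w))$ tends to zero. Markov's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lb}]
Call \emph{ordered mixture} a measure $\alpha=\sum_{l=1}^rp_l\alpha^l$ with the following properties: the $p_l$ are positive, the $\alpha^l$ are ergodic stationary probability measures with $H(Q_{\alpha^l})<\infty$, and there are points $a_l\in\supp(\alpha^l)^G$ such that $a_1\preceq\dots\preceq a_r$. We allow $r=0$.

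{\bf Step 1.} We prove that $\underline s(\zeta)\ge-H(Q)$ when $\zeta=(\tilde\alpha,Q)$ and $Q=Q_\alpha+p_0\beta$. Here $\alpha$ is an ordered mixture, $p_0=1-|\alpha|$, and $\beta$ is a $\theta$-invariant probability measure with $H(\beta)<\infty$. If $S$ is compact, we assume that $p_0=0$.

Let $U$ be a neighborhood of $\zeta$. By Lemma~\ref{lem:sep}(2), there are $\delta>0$ and a compact set $K$ such that $\langle\nu'+\nu''\rangle\in U$ whenever $\nu',\nu''$ are positive measures with $|\nu'|+|\nu''|=1$ and
\begin{equation}\label{eq:crit}
\|\nu'-\alpha\|\le\delta,\qquad\|Q_{\nu''}-p_0\beta\|\le\delta,\qquad\conc_K(\nu'')\le\delta .
\end{equation}
Let $\eps<\delta/(2r+1)$. Consider the event that $Y$ begins with a word
\[
w^1\,v^1\,w^2\,v^2\cdots v^{r-1}\,w^r\,w^0
\]
of the following form. For $1\le l\le r$, the word $w^l$ lies in the set $\cL_{N'}(\eps)$ associated with $(\alpha^l,a_l)$, where $N'$ is the maximizing length in Lemma~\ref{lem:loop} for $N=\lceil p_ln\rceil$. The word $v^l$ lies in a fixed $\eps$-connector from $a_l$ to $a_{l+1}$. The word $w^0$ lies in $\cD_{\lceil p_0n\rceil}$, and is omitted if $p_0=0$. The total length is between $n$ and $n+O(1)$. By independence and Lemmas~\ref{lem:loop}, \ref{lem:dust} and~\ref{lem:affine}, this event has probability at least $\exp(-n(H(Q)+\eps)-O(1))$.

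Since $\zeta_n=\langle R_n(x,Y)\rangle$ for every $x$, we may start the walk at $a_1$ (at $e$ if $r=0$). By \eqref{eq:stable}, the word $w^l$ then starts within $2(l-1)\eps$ of $a_l$. Let $\nu''$ be the contribution to $R_n$ of the times belonging to $w^0$, and let $\nu'$ be the rest. Using \eqref{eq:stable} again,
\[
\|\nu'-\alpha\|\le2r\eps+O(1/n),\qquad\|Q_{\nu''}-p_0\beta\|\le\eps+O(1/n),\qquad\conc_K(\nu'')\le\eps .
\]
Thus \eqref{eq:crit} holds for large $n$, and $\zeta_n\in U$. Letting $\eps\to0$ completes this step.

{\bf Step 2.} The function $\underline s$ is upper semi-continuous, by its definition. We use this to extend Step 1 to $\zeta=(\xi,Q)$, where $\xi$ is a finite collection of ordered mixtures, $Q=\sum_iQ_{\alpha_i}+p_0\beta$, and $S$ is not compact. We argue by induction on the number of orbits. Let $\alpha,\alpha'$ be two members of $\xi$, with points $a_1\preceq\dots\preceq a_r$ and $a_1'\preceq\dots\preceq a_{r'}'$. Choose $s_j\in S$ with $s_j\to\infty$, and put $g_j=a_rs_j(a_1')^{-1}$. Then $a_r\preceq g_ja_1'$, so $\alpha+g_j\alpha'$ is an ordered mixture. Replacing $\alpha$ and $\alpha'$ by this measure leaves $Q$ unchanged. By Lemma~\ref{lem:sep}(1), the new collections converge to $\xi$ as $j\to\infty$. Hence $\underline s(\zeta)\ge-H(Q)$.

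{\bf Step 3.} Let $\zeta=(\xi,Q)$ be admissible with $H(Q)<\infty$. If $\xi$ is infinite, it is the limit of its finite subcollections, and we may keep $Q$ fixed. So we may assume that $\xi$ is finite. Write $Q=\sum_iQ_{\alpha_i}+p_0\beta$. The last term is $\theta$-invariant, and by Lemma~\ref{lem:affine} all terms have finite entropy.

Fix $i$, and let $\alpha_i=|\alpha_i|\int\alpha^t\,\mathsf m(\dd t)$ be the ergodic decomposition. Sample $t_1,t_2,\dots$ independently from $\mathsf m$, and set $\alpha_{i,r}=\frac{|\alpha_i|}r\sum_{l\le r}\alpha^{t_l}$. By the law of large numbers and Lemma~\ref{lem:affine}, almost surely
\[
\alpha_{i,r}\to\alpha_i\ \text{weakly},\qquad H(Q_{\alpha_{i,r}})\to H(Q_{\alpha_i}).
\]
Almost surely, each $\alpha^{t_l}$ has finite entropy and its first marginal is carried by the chain $\supp\alpha_i^G$. Choosing a point in the support of each marginal and relabelling, we see that $\alpha_{i,r}$ is an ordered mixture. The points $(\{\tilde\alpha_{i,r}\}_i,\ \sum_iQ_{\alpha_{i,r}}+p_0\beta)$ converge to $\zeta$, and their entropies converge to $H(Q)$. They are covered by Step 1 if $S$ is compact, and by Step 2 otherwise. Upper semi-continuity of $\underline s$ finishes the proof.
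\end{proof}

\section{Upper bound}\label{sec:ub}

\begin{proposition}\label{pr:ub}
For every $\zeta\in\cZ$, we have $\overline s(\zeta)\le-\cI(\zeta)$.
\end{proposition}

This follows from two lemmas. The first involves only the increments, and the second is deterministic.

\begin{lemma}[Cost of the increments]\label{lem:ub1}
For every $\zeta=(\xi,Q)\in\cZ$, we have $\overline s(\zeta)\le-H(Q)$.
\end{lemma}

\begin{lemma}[Limit points]\label{lem:ub2}
Let $\omega^n\in S^\N$, and assume that $\langle R_n(e,\omega^n)\rangle\to(\xi,Q)$ along a subsequence, with $Q(\Omega)=1$. Then $(\xi,Q)$ is admissible.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:ub1}]
Let $\phi\in C(\bG{}^m)$, and view it as a function on $\bO$. Split the sum $\sum_{i<n}\phi(Y_{i+1},\dots,Y_{i+m})$ according to the value of $i$ modulo $m$. Within each class the terms are independent, so H\"older's inequality gives
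\[
\bE_n\exp\Big(\frac nm\int\phi\,\dd Q_{R_n(e,Y)}\Big)\le\Big(\int e^\phi\,\dd\mu_n^{\otimes m}\Big)^{n/m}.
\]
Apply Markov's inequality on the neighborhood $\{(\xi',Q')\colon\int\phi\,\dd Q'>\int\phi\,\dd Q-\eps\}$ of $\zeta$. Since $\mu_n\to\mu$, we get
\[
\overline s(\zeta)\le-\frac1m\Big(\int\phi\,\dd Q_m-\eps-\log\int e^\phi\,\dd\mu^{\otimes m}\Big).
\]
It remains to let $\eps\to0$ and to optimize over $\phi$ and $m$, using \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ub2}]
The measure $Q$ is $\theta$-invariant, because $\theta$ is continuous on $\bO$ and shifting changes $Q_{R_n}$ by at most $2/n$ in total variation. By Lemmas~\ref{lem:profile} and~\ref{lem:metric}, along a further subsequence, each member $\alpha$ of $\xi$ (for a suitable choice of representative) is the vague limit of measures $\nu_n=R_n(g_n,\omega^n)$ with $g_n\in G$. The support of $\nu_n^G$ is a chain, and each point of $\supp\alpha^G$ is a limit of points of these supports. As $\preceq$ is closed, $\supp\alpha^G$ is a chain.

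Since $Q_\alpha\le Q$, the measure $\alpha$ is carried by $G\times\Omega$. Let $\phi\in C_c(G\times\bO)$ and $\chi\in C_c(G)$ with $0\le\chi\le1$. The function $\chi(\omega_1)\phi(x\omega_1,\theta\omega)$, extended by zero where $\omega_1=\infty$, belongs to $C_c(G\times\bO)$. Moreover,
\[
\Big|\int\phi\,\dd\nu_n-\int\chi(\omega_1)\,\phi\circ T\,\dd\nu_n\Big|\le\|\phi\|_\infty\Big(\frac2n+\int(1-\chi(\omega_1))\,\dd Q_{\nu_n}\Big).
\]
Letting $n\to\infty$ and then $\chi\uparrow1$, we get $\int\phi\,\dd\alpha=\int\phi\circ T\,\dd\alpha$. So $\alpha$ is stationary.

Finally, if $S$ is compact, the measures $R_n(e,\omega^n)$ are carried by the compact set $S\times\bO$. A subsequence then converges weakly to a probability measure, and $\xi$ is its orbit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:ub}]
By Lemma~\ref{lem:ub1}, we need only consider a non-admissible $\zeta=(\xi,Q)$ with $H(Q)<\infty$. Then $Q(\Omega)=1$. In both cases (A) and (B), we have $Y\in S^\N$ almost surely. By Lemma~\ref{lem:ub2}, $\zeta$ has a neighborhood $U$ such that $\bP_n(\zeta_n\in U)=0$ for all large $n$. Thus $\overline s(\zeta)=-\infty$.
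\end{proof}

This completes the proof of Theorem~\ref{thm:process}, and of the process-level part of Theorem~\ref{thm:array}.

\section{From the empirical process to the empirical measures}\label{sec:contr}

The projection from $\tX^{(2)}$ to $\tX^{(1)}$ is not continuous, as observed in \cite[Section 8]{EP}. The maps $\Pi_k$ are continuous, because a long jump only moves a mark within the compact space $\bO$. We may therefore use the ordinary contraction principle.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:array}]
By Proposition~\ref{pr:compact} and \cite[Theorem 4.2.1]{DZ}, it suffices to prove that
\begin{equation}\label{eq:contr}
\inf\{\cI(\zeta)\colon\Pi_k\zeta=\xi\}=\tilde J^{(k)}(\xi).
\end{equation}
Let $\zeta=(\{\tilde\alpha_i\},Q)$ be admissible, with $\Pi_k\zeta=\xi$. The measures $\Pi_k\alpha_i$ and $\alpha_i$ have the same first marginal, so $\xi$ is accessible. By Lemmas~\ref{lem:affine} and~\ref{lem:ent}(1),
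\[
H(Q)\ge\sum_iH(Q_{\alpha_i})\ge\sum_iJ^{(k)}(\Pi_k\alpha_i)=\tilde J^{(k)}(\xi).
\]
Conversely, let $\xi=\{\tilde\gamma_i\}_{i\in I}$ have finite rate, with $I\subseteq\N$, and let $\eps>0$. By Lemma~\ref{lem:ent}(2), and the definition of $J^{(1)}$ if $k=1$, there are stationary measures $\alpha_i$ with $\Pi_k\alpha_i=\gamma_i$ and $H(Q_{\alpha_i})\le J^{(k)}(\gamma_i)+2^{-i}\eps$. Set
\[
Q=\sum_iQ_{\alpha_i}+\Big(1-\sum_i|\alpha_i|\Big)\mu^{\otimes\N}.
\]
Then $(\{\tilde\alpha_i\},Q)$ is admissible and is mapped to $\xi$. By Lemma~\ref{lem:affine}, $H(Q)\le\tilde J^{(k)}(\xi)+\eps$. This proves \eqref{eq:contr}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Each of the two conditions is clearly sufficient. Suppose that both fail. Take $g\notin S\cup S^{-1}$, a non-zero $\alpha$ with $J^{(k)}(\alpha)<\infty$, and $x\in\supp\alpha^G$. By convexity and shift invariance, $J^{(k)}$ is finite at $\frac12(\alpha+(xgx^{-1})\alpha)$. The support of the first marginal of this measure contains $x$ and $xg$, so it is not a chain.

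Now let $G=\R^d$ and $S\cup(-S)=\R^d$. If $x\in S$, then $x/2\in S$, since otherwise $-x/2\in S$ and $x/2=x-x/2\in S$. Thus $S$ is a closed convex cone. If $S\ne\R^d$, it lies in a closed half-space, and $S\cup(-S)=\R^d$ forces it to contain the interior of that half-space.
\end{proof}

\section{Adaptation to rescaled random walks}\label{sec:resc}

Let $X$ be a centered random walk on $\R^d$ whose steps have covariance matrix $\frac1d\mathrm{Id}$. Let $a_n\to\infty$ with $a_n^2=o(n)$, and fix $\eps>0$. Put $\ell=\lfloor\eps a_n^2\rfloor$ and $N_n=\lfloor n/\ell\rfloor$. Let $L_{n,\eps}^{(k)}$ be the empirical measure \eqref{eq:Lk} of the walk $(X_{i\ell}/a_n)_{i\ge0}$, with $N_n$ terms. For $k=2$ and lattice walks satisfying \eqref{eq:tight}, the upper bound in the next theorem was proven in \cite[Section 7]{EP}.

\begin{theorem}\label{thm:resc}
For every $k\ge1$, the sequence $(\tilde L_{n,\eps}^{(k)})$ satisfies a strong Large Deviation principle on $\tX^{(k)}$ with speed $n/a_n^2$. The rate function is $\xi\mapsto\frac1\eps\sum_iJ^{(k)}(\alpha_i)$, where $J^{(k)}$ is defined from the Brownian kernel at time $\eps/d$.
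\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:resc}]
By the central limit theorem, the law of $X_\ell/a_n$ converges to the centered Gaussian law $\mu$ with covariance $\frac\eps d\mathrm{Id}$. For this law $S=\R^d$, and every collection is accessible. Every subsequence has a further subsequence along which $N_n$ is strictly increasing. Along it, we index the step distributions by $N_n$, use $\mu$ for the missing indices, and apply Theorem~\ref{thm:array}. Hence both Large Deviation bounds hold along the whole sequence, with speed $N_n\sim n/(\eps a_n^2)$.
\end{proof}

The same proof applies to walks attracted to a stable law with full support, with the corresponding normalization.

\section{Adaptation to L\'evy processes}\label{sec:levy}

Let $(Z_t)_{t\ge0}$ be a L\'evy process on $G$. That is, $Z$ is c\`adl\`ag, $Z_0=e$, and the increments $Z_s^{-1}Z_t$ are independent and stationary. Let $\cA$ be the generator of its Feller semigroup on $C(\bG)$, with $\infty$ absorbing. The Donsker--Varadhan functional is
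\[
I(\alpha)=\sup\Big\{-\int\frac{\cA v}{v}\,\dd\alpha\colon v\in\mathrm{Dom}(\cA),\ v>0\text{ on }\bG\Big\},\qquad\alpha\in\cM_{\le1}(G).
\]
In this section, $S$ is the closure of the union of the supports of the laws of $Z_t$, $t\ge0$. This is a semigroup, and accessibility refers to it. Let $L_t=\frac1t\int_0^t\delta_{Z_s}\dd s$.

\begin{theorem}\label{thm:levy}
For every L\'evy process on $G$, the family $(\tilde L_t)$ satisfies a strong Large Deviation principle on $\tX^{(1)}$ with speed $t$. The rate function is $\tilde I(\xi)=\sum_iI(\alpha_i)$ if $\xi$ is accessible, and $\tilde I(\xi)=+\infty$ otherwise.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
{\bf Step 1.} We sample $Z$ at Poisson times. Let $r\in\N$ and $\lambda=r^2$. Let $0=\tau_0<\tau_1<\dots$ be the times of an independent Poisson process of rate $\lambda$. Then $(Z_{\tau_i})$ is a random walk with kernel $\pi_\lambda=\lambda(\lambda-\cA)^{-1}$. If an open set has positive probability at some time, then by right-continuity it has positive probability on an interval of times. So the step distribution has support $S$, whatever $\lambda$ is. Put
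\[
B=\lceil rt\rceil,\qquad L_{t,r}=\frac1{rB}\sum_{i<rB}\delta_{Z_{\tau_i}} .
\]
Since $rB/t\to\lambda$, Theorem~\ref{thm:main} gives an LDP for $\tilde L_{t,r}$ with speed $t$ and rate function $\tilde I_r=\lambda\tilde J^{(1)}_\lambda$. The subscript $\lambda$ refers to the kernel $\pi_\lambda$.

{\bf Step 2.} We show that $\tilde I_r\uparrow\tilde I$. Substituting $v=\pi_\lambda u$ in \eqref{eq:J1} gives
\[
\lambda J_\lambda^{(1)}(\alpha)=\sup\Big\{\int\lambda\log\Big(1-\frac{\cA v}{\lambda v}\Big)\dd\alpha\colon v\in\mathrm{Dom}(\cA),\ v>0,\ \cA v<\lambda v\Big\}.
\]
The set of allowed functions grows with $\lambda$, and eventually contains any given $v>0$ in the domain. Also $\lambda\log(1+y/\lambda)$ increases to $y$. Hence $\lambda J_\lambda^{(1)}\uparrow I$, and the claim follows by monotone convergence.

{\bf Step 3.} We show that for every $\delta>0$,
\begin{equation}\label{eq:expgood}
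\lim_{r\to\infty}\limsup_{t\to\infty}\frac1t\log\bP\big(\mathbf D(\tilde L_t,\tilde L_{t,r})>\delta\big)=-\infty .
\end{equation}
Every test function satisfies $f(x_1v_1,\dots,x_mv_m)\to f(x_1,\dots,x_m)$ uniformly as $v_1,\dots,v_m\to e$. This is because functions in $C_0(G^{m-1})$ are uniformly continuous on both sides. By \eqref{eq:D}, there are then $\eta>0$ and a neighborhood $V$ of $e$ with the following property: $\mathbf D(\tilde\nu,\tilde\nu')\le\delta$ whenever the probability measures $\nu,\nu'$ can be coupled so that $x^{-1}x'\in V^{-1}V$ with probability at least $1-4\eta$.

For $b\ge0$, let $T_b=[\tau_{br},\tau_{(b+1)r})$, with length $\Delta_b$, and set
\[
U_b=|r\Delta_b-1|+\mathbf 1\{Z_{\tau_{br}}^{-1}Z_s\notin V\text{ for some }s\in T_b\}.
\]
The $U_b$ are i.i.d., and $r\Delta_0$ is the average of $r$ standard exponential variables. So $U_0\to0$ in probability as $r\to\infty$. As $\bE e^{2r\Delta_0}=(1-2/r)^{-r}$ is bounded for $r\ge3$, we get $\bE e^{U_0}\to1$. By Markov's inequality, for large $r$,
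\[
\bP\Big(\frac1B\sum_{b<B}U_b>\eta\Big)\le\big(e^{-\eta}\,\bE e^{U_0}\big)^B\le e^{-\eta rt/2}.
\]
Suppose now that $\frac1B\sum_{b<B}U_b\le\eta$, and let $\nu=\frac1B\sum_{b<B}\Delta_b^{-1}\int_{T_b}\delta_{Z_s}\dd s$. In total variation, $\nu$ is within $\eta$ of $\frac rB\int_0^{\tau_{rB}}\delta_{Z_s}\dd s$. The latter is within $\eta$ of $L_{B/r}$, which is within $O(1/t)$ of $L_t$. Moreover, choosing the same block $b$ for both measures couples $\nu$ and $L_{t,r}$ so that $x^{-1}x'\in V^{-1}V$ with probability at least $1-\eta$. Hence $\mathbf D(\tilde L_t,\tilde L_{t,r})\le\delta$ for large $t$, which proves \eqref{eq:expgood}.

{\bf Step 4.} By \eqref{eq:expgood} and the theorem on exponentially good approximations \cite[Theorem 4.2.16]{DZ}, $(\tilde L_t)$ satisfies a weak LDP with rate function
\[
\xi\mapsto\sup_{\delta>0}\ \liminf_{r\to\infty}\ \inf_{\mathbf D(\xi',\xi)<\delta}\tilde I_r(\xi').
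\]
The functions $\tilde I_r$ are lower semi-continuous and increase with $r$. So this expression equals $\sup_r\tilde I_r(\xi)=\tilde I(\xi)$. Since $\tX^{(1)}$ is compact, the principle is strong.
\end{proof}

\end{document}
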